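\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ft}{\widetilde{F}}

\begin{document}

\title{Integral control of scalar quasi-linear hyperbolic equations: an elementary proof of exponential stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns a scalar quasi-linear hyperbolic equation whose outflow is regulated by an integral controller acting on the inflow. Trinh, Andrieu and Xu proved that the closed loop is well posed and locally exponentially stable in $H^2$. We give a short, self-contained proof of their theorem. The initial state is regarded as a past of the control, which then solves a scalar delay equation. This equation is solved by successive integrations, and its solution decays by a maximum principle. The state is recovered from the control by a change of variable. Neither a Lyapunov functional nor an existence theorem for hyperbolic equations is used. The proof gives a larger interval of gains than the original one, and an explicit region of attraction that does not depend on the gain.
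\end{abstract}

\section{Introduction}

Scalar quasi-linear hyperbolic equations describe transport at a speed that depends on the transported quantity, as in models of road traffic. When such a process is actuated and measured at its ends, an integrator is the usual means of removing the static error caused by constant disturbances. The book \cite{BC} surveys the subject.

Trinh, Andrieu and Xu \cite{TAX} showed that an integral controller with small gain makes the nonlinear closed loop locally exponentially stable in $H^2$. They construct a Lyapunov functional for the linearized system and, following \cite{CBN}, add weighted energies of the first two derivatives. Their proof then calls on local existence theory, approximation by smoother solutions and continuous dependence on the data. For linear systems, Terrand-Jeanne \emph{et al.} \cite{TADX} gave a general construction of such functionals, with a better bound on the gain. For the nonlinear equation, Coron and Hayat \cite{CH} reached the optimal bound by combining a Lyapunov functional with a finite-dimensional projector.

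Another line of work relates hyperbolic equations to delay equations; see Karafyllis and Krstic \cite{KK} and their references. Coron and Nguyen \cite{CN} used characteristics and time-delay methods to study the stability of quasi-linear systems under static boundary feedback. Closest to our approach, Bekiaris-Liberis and Krstic \cite{BK} designed predictor feedback by viewing a quasi-linear transport equation as a delay that depends on the input, under a condition that excludes shocks. We use the same representation, together with two classical tools for delay equations: the method of steps and a maximum argument of Razumikhin--Halanay type \cite{Halanay,HVL}.

Our contribution is to show that these tools suffice for the whole theorem of \cite{TAX}. (i) One estimate on a function of one variable gives both global existence and decay. (ii) No energy estimate is needed for the derivatives, because the integrator expresses each derivative of the control through earlier values of lower derivatives. (iii) The constants are explicit, and we determine when they can be chosen independently of the set-point. The proof uses only Gronwall's inequality, the implicit function theorem and basic properties of Sobolev functions on an interval.

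Section~\ref{sec:statement} states the theorem and Section~\ref{sec:proof} proves it. Section~\ref{sec:example} evaluates the constants on an example, and Section~\ref{sec:concl} concludes. The Appendix, which the proof does not use, shows that our hypothesis on the set-points is necessary.

\section{Statement of the problem and main result}\label{sec:statement}

Let $L>0$ and let $\Ft:\RR\to(0,\infty)$ be of class $C^2$. Given a gain $k>0$, a set-point $y_r$ and constant disturbances $w_o,w_c$, the closed-loop system on the strip $[0,L]\times[0,\infty)$ is
\begin{equation}\label{loop}
\left\{
\begin{aligned}
&\psi_t+\Ft(\psi)\psi_x=0,\\
&\dot\zeta(t)=y(t)-y_r,\qquad y(t)=\psi(L,t)+w_o,\\
&\psi(0,t)=-k\zeta(t)+w_c,\\
&\psi(\cdot,0)=\psi_0,\qquad \zeta(0)=\zeta_0.
\end{aligned}
\right.
\end{equation}
Its equilibrium is $\psi_\infty=y_r-w_o$, $\zeta_\infty=(w_c-\psi_\infty)/k$. The state space is $X=H^2(0,L)\times\RR$, with $\|(f,z)\|_X^2=\|f\|_{H^2}^2+z^2$. Initial data in $X$ are \emph{compatible} if
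\begin{equation}\label{compat}
\psi_0(0)=-k\zeta_0+w_c,\qquad
\Ft(\psi_0(0))\psi_0'(0)=k(\psi_0(L)-\psi_\infty).
\end{equation}
Since $H^2(0,L)$ embeds in $C^1[0,L]$, the equation shows that every solution in $C([0,\infty),X)$ is $C^1$ on the closed strip.

Let $E\subset\RR$ be the set of values of $\psi_\infty$ that the controller has to handle. We ask for constants $r,\rho>0$ such that
\begin{equation}\tag{H}\label{H}
\Ft\ge r\quad\text{and}\quad 2\rho|\Ft'|\le \Ft\qquad\text{on } E+[-\rho,\rho].
\end{equation}
Such constants exist for every $\Ft$ when $E$ is bounded. For $E=\RR$ they exist exactly when $\inf\Ft>0$ and $\Ft'/\Ft$ is bounded.

\begin{theorem}\label{thm}
Assume \eqref{H} and put $k^*=r/L$. There is $\delta>0$, depending only on $\rho$ and $L$, with the following property. Let $k\in(0,k^*)$, let $(y_r,w_o,w_c)\in\RR^3$ with $y_r-w_o\in E$, and let $(\psi_0,\zeta_0)$ be compatible and at distance less than $\delta$ from $(\psi_\infty,\zeta_\infty)$ in $X$. Then:
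\begin{enumerate}
\item system \eqref{loop} has exactly one solution in $C([0,\infty),X)$;
\item this solution tends exponentially to $(\psi_\infty,\zeta_\infty)$ in $X$, and $y(t)\to y_r$ as $t\to\infty$;
\item with constants $M,\omega>0$ independent of the initial data,
\[
\|(\psi(\cdot,t)-\psi_\infty,\zeta(t)-\zeta_\infty)\|_X
\le Me^{-\omega t}\|(\psi_0-\psi_\infty,\zeta_0-\zeta_\infty)\|_X\qquad\forall\,t\ge0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~1 of \cite{TAX} is worded for all $(y_r,w_o,w_c)\in\RR^3$, but the constants in its proof depend on $\psi_\infty$. That proof thus treats $E=\{\psi_\infty\}$, for which \eqref{H} is no restriction. Its bound on the gain is below $0.34\,\Ft(\psi_\infty)/L$, while ours can be taken arbitrarily close to $\Ft(\psi_\infty)/L$. If the wording is read as asking for the same $k^*$ and $\delta$ at all set-points, it fails for some speeds, such as $\Ft(z)=e^z$. Theorem~\ref{thm} proves that stronger reading for every $\Ft$ for which it is true. Both facts follow from the next proposition, proved in the Appendix.
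\end{remark}

\begin{proposition}\label{prop}
If the conclusion of Theorem~\ref{thm} holds on a set $E$ for some $k^*>0$ and $\delta>0$, then \eqref{H} holds for some $r,\rho>0$.
\end{proposition}

\section{Proof of the main result}\label{sec:proof}

Set $\phi=\psi-\psi_\infty$, $\xi=\zeta-\zeta_\infty$, $g(z)=1/\Ft(\psi_\infty+z)$ and $h=L/r$. The system becomes
\begin{equation}\label{sys}
\phi_x+g(\phi)\phi_t=0,\qquad \dot\xi(t)=\phi(L,t),\qquad \phi(0,t)=-k\xi(t),
\end{equation}
with initial data $(\phi_0,\xi_0)$, and the hypotheses give
\begin{equation}\label{g}
kh<1,\qquad 0<Lg(z)\le h,\qquad 2\rho|g'(z)|\le g(z)\qquad (|z|\le\rho).
\end{equation}
By the Sobolev embedding, we can choose $\delta=\delta(\rho,L)$ so that $\|\phi_0\|_{H^2}<\delta$ implies
\begin{equation}\label{small}
8\|\phi_0\|_\infty\le\rho,\qquad 2L\|\phi_0'\|_\infty\le\rho.
\end{equation}
No other smallness will be needed. Since $kh<1$, we can fix $\omega>0$ with
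\begin{equation}\label{omega}
\omega+k^2he^{2\omega h}<k.
\end{equation}
The letter $C$ denotes positive constants independent of $x$, $t$ and the initial data.

We shall construct the inflow $u(t)=\phi(0,t)$ first. The value $u(s)$, injected at time $s$, should reach the point $x$ at time
\[
\theta_x(s)=s+x\,g(u(s)).
\]
Thus $u$ should solve $u'(t)=-ku(\theta_L^{-1}(t))$. Section~\ref{sec:lin} estimates the solutions of such an equation for an arbitrary delay, Section~\ref{sec:nonlin} constructs $u$, and Section~\ref{sec:end} recovers $\phi$.

\subsection{Linear delay equation}\label{sec:lin}

\begin{lemma}\label{lem:decay}
Let $a>0$ and $T\ge0$, and let $u\in C^1[-a,T]$ satisfy
\begin{equation}\label{dde}
u'(t)=-k\,u(\sigma(t))
\end{equation}
on $[0,T]$, where $\max(-a,t-h)\le\sigma(t)\le t$. Then $|u(t)|\le 8me^{-\omega t}$ on $[-a,T]$, where $m=\max_{[-a,0]}|u|$.
\end{lemma}

\begin{IEEEproof}
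For $t\ge 0$, the function $U(t)=\max_{[-a,t]}|u|$ satisfies $U(t)\le m+k\int_0^tU$, so $U(t)\le me^{kt}$. Put $v(t)=e^{\omega t}u(t)$. As $\omega h<kh<1$, we have $|v(t)|\le e^2m\le 8m$ for $t\le h$.

Suppose that $W=\max|v|>8m$. After changing the sign of $u$ if necessary, $v(t)=W$ at some $t>h$, and then $v'(t)\ge0$. On $[\sigma(t),t]$, equation \eqref{dde} gives $|u'|\le kWe^{-\omega(t-2h)}$. Writing \eqref{dde} as $u'(t)=-ku(t)+k\int_{\sigma(t)}^tu'$, we obtain
\[
v'(t)\le(\omega-k+k^2he^{2\omega h})W<0,
\]
a contradiction.
\end{IEEEproof}

\subsection{Nonlinear system}\label{sec:nonlin}

Our function $u$ will satisfy
\begin{equation}\label{noshock}
|u|\le\rho,\qquad L|g'(u)u'|\le\tfrac12.
\end{equation}
Then $\frac12\le\theta_x'\le\frac32$ for every $x\in[0,L]$, so the lines $t=\theta_x(s)$ do not cross. We begin by turning the initial state into a past of $u$. Put $s_0(x)=-x\,g(\phi_0(x))$ and $a=Lg(\phi_0(L))$.

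\begin{lemma}\label{lem:past}
The relation $u(s_0(x))=\phi_0(x)$, $0\le x\le L$, defines a function $u\in H^2(-a,0)$. It satisfies \eqref{noshock} and
\[
\|u\|_{C^1[-a,0]}+\|u\|_{H^2(-a,0)}\le C\|\phi_0\|_{H^2},\qquad u'(0)=-ku(-a).
\]
\end{lemma}

\begin{IEEEproof}
We have $s_0'=-g(\phi_0)(1+xb)$, where $b=g'(\phi_0)\phi_0'/g(\phi_0)$, and $L|b|\le\frac14$ by \eqref{g} and \eqref{small}. So $s_0$ is a $C^1$ diffeomorphism of $[0,L]$ onto $[-a,0]$, with $C^{-1}\le|s_0'|\le C$. Moreover $s_0\in H^2$ and $|s_0''|\le C(1+|\phi_0''|)$. The chain rule gives
\[
u'\circ s_0=\frac{\phi_0'}{s_0'},\qquad
u''\circ s_0=\frac{\phi_0''}{(s_0')^2}-\frac{\phi_0's_0''}{(s_0')^3}.
\]
Since $\phi_0'$ is bounded by \eqref{small}, the last expression is at most $C(|\phi_0'|+|\phi_0''|)$ in modulus, and the norm estimate follows by a change of variable. Next, $L|g'(u)u'|\circ s_0=L|b|/(1+xb)\le\frac13$, which gives \eqref{noshock}. Finally, \eqref{compat} gives $u'(0)=-\phi_0'(0)/g(\phi_0(0))=-k\phi_0(L)=-ku(-a)$.
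\end{IEEEproof}

\begin{lemma}\label{lem:steps}
The function $u$ has a $C^1$ extension to $[-a,\infty)$ that satisfies \eqref{noshock} and solves \eqref{dde} for $t\ge0$ with $\sigma=\theta_L^{-1}$. It belongs to $H^2(-a,T)$ for every $T>0$, and
\begin{equation}\label{window}
|u(t)|+\|u\|_{H^2(\sigma(t),t)}\le Ce^{-\omega t}\|\phi_0\|_{H^2}\qquad\forall\,t\ge0.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Suppose that $u\in C^1[-a,T]$ satisfies \eqref{noshock} and solves \eqref{dde} on $[0,T]$ with $\sigma=\theta_L^{-1}$. As $\theta_L(-a)=0$, Lemma~\ref{lem:past} gives this for $T=0$. The map $\theta_L$ sends $[-a,T]$ increasingly onto $[0,T^+]$, where $T^+=T+Lg(u(T))$. Hence $\sigma$ is already known on $[0,T^+]$, and $t-\sigma(t)=Lg(u(\sigma(t)))\in(0,h]$ there. Define
\[
u(t)=u(T)-k\int_T^tu(\sigma(s))\,ds,\qquad T\le t\le T^+.
\]
The extended function is $C^1$ and solves \eqref{dde} on $[0,T^+]$. On this interval Lemma~\ref{lem:decay} gives $|u|\le8\|\phi_0\|_\infty\le\rho$. Hence $|u'|\le k\rho$, and by \eqref{g}
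\[
L|g'(u)u'|\le\frac{h}{2\rho}\,k\rho\le\frac12.
\]
So \eqref{noshock} persists, $\theta_L$ remains increasing, and we can repeat the step from $T^+$. Each step has length at least $L\min_{[-\rho,\rho]}g>0$, so $u$ is defined for all times.

Now $\sigma$ is $C^1$ with $0<\sigma'\le2$. Therefore $u$ is $C^2$ on $[0,\infty)$, where
\[
|u'(t)|=k|u(\sigma(t))|,\qquad |u''(t)|\le2k|u'(\sigma(t))|.
\]
With Lemmas~\ref{lem:decay} and~\ref{lem:past}, this gives the bound $Ce^{-\omega t}\|\phi_0\|_{H^2}$ first for $|u|$ and $|u'|$ on $[-a,\infty)$, and then for $|u''|$ on $(0,\infty)$. As $u'$ is continuous at $0$, we have $u\in H^2(-a,T)$. The interval $(\sigma(t),t)$ has length at most $h$. It meets $(-a,0)$ only when $t<h$, and Lemma~\ref{lem:past} bounds that part. This proves \eqref{window}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm}}\label{sec:end}

\emph{Existence.} For $x\in[0,L]$ we have $\theta_x(-a)\le0$ and $J:=\theta_x'(s)=1+xg'(u(s))u'(s)\in[\frac12,\frac32]$. So for each $(x,t)$ in the strip, the equation $\theta_x(s)=t$ has a unique root $s=s(x,t)\ge-a$. By the implicit function theorem this root is $C^1$, with
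\[
s_t=1/J,\qquad s_x=-g(u(s))/J.
\]
Also $s(0,t)=t$, $s(L,t)=\sigma(t)$ and $s(x,0)=s_0(x)$. These identities, \eqref{dde} and \eqref{compat} show that
\[
\phi(x,t)=u(s(x,t)),\qquad \xi(t)=-u(t)/k
\]
is a $C^1$ solution of \eqref{sys} with initial data $(\phi_0,\xi_0)$.

\emph{Decay.} For fixed $t$, the map $s(\cdot,t)$ is a $C^1$ diffeomorphism of $[0,L]$ onto $[\sigma(t),t]$, with $C^{-1}\le|s_x|\le C$. By the chain rule $\phi(\cdot,t)\in H^2$ and
\begin{equation}\label{chain}
\phi_x=-\frac{gu'}{J},\qquad
\phi_{xx}=\frac{g^2u''}{J^3}+\frac{2gg'(u')^2}{J^2}-\frac{xg^2g''(u')^3}{J^3},
\end{equation}
where $u',u''$ are evaluated at $s$, and $g,g',g''$ at $u(s)$. Since $|u|\le\rho$ and $|u'|\le C$, both expressions are at most $C(|u'|+|u''|)$ in modulus. Changing the variable from $x$ to $s$ and using \eqref{window}, we get
\[
\|(\phi(\cdot,t),\xi(t))\|_X\le C\|u\|_{H^2(\sigma(t),t)}+|u(t)|/k\le Ce^{-\omega t}\|\phi_0\|_{H^2}.
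\]
This is assertion 3). Assertion 2) follows, because $|y(t)-y_r|=|\phi(L,t)|\le C\|\phi(\cdot,t)\|_{H^2}$.

\emph{Continuity in $X$.} Every factor in \eqref{chain} other than $u''(s)$ is continuous on the strip. For $0\le t\le T$, the operators $f\mapsto f(s(\cdot,t))$ are uniformly bounded from $L^2(-a,T)$ to $L^2(0,L)$. The map $t\mapsto f(s(\cdot,t))$ is continuous into $L^2$ when $f\in C[-a,T]$, hence by density for every $f\in L^2(-a,T)$. Taking $f=u''$ gives $(\phi,\xi)\in C([0,\infty),X)$.

\emph{Uniqueness.} Every $C^1$ solution $\hat\phi$ of the first equation in \eqref{sys} is constant along characteristics:
\begin{equation}\label{char}
\hat\phi(x_0,t_0)=z\quad\Longrightarrow\quad
\hat\phi\bigl(x,t_0+(x-x_0)g(z)\bigr)=z\quad\text{for }x_0\le x\le L.
\end{equation}
Indeed, along this segment $w=\hat\phi-z$ satisfies $dw/dx=(g(z)-g(z+w))\hat\phi_t$ and $w(x_0)=0$, so $w=0$ by Gronwall's inequality.

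Let $(\hat\phi,\hat\xi)$ be any solution with the same initial data, and suppose that $\hat\xi=\xi$ on $[0,T]$, as is the case for $T=0$. For $-a\le s\le T$, the line $t=\theta_x(s)$ enters the strip at a point where $\hat\phi=u(s)$. By \eqref{char}, $\hat\phi=\phi$ along all these lines. Thus $\hat\phi(L,\cdot)=\phi(L,\cdot)$ on $[0,T^+]$, and so $\hat\xi=\xi$ on $[0,T^+]$. Repeating the step gives $(\hat\phi,\hat\xi)=(\phi,\xi)$ for all times. This proves assertion 1), and with it the theorem. \hfill$\Box$

\begin{remark}
The optimal range $0<k\tau<\pi/2$ of Coron and Hayat \cite{CH}, where $\tau=Lg(0)$, follows in the same way if one quotes linear theory and lets $\delta$ depend on $k$ and $\psi_\infty$. In this range the fundamental solution of $u'(t)=-ku(t-\tau)$ is $O(e^{-2\omega t})$ for some $\omega>0$ \cite[Chapter~1 and Theorem~A.5]{HVL}. Take $h=2\tau$, and $\rho$ so small that the bounds on $g$ in \eqref{g} hold. The delay in Lemma~\ref{lem:steps} differs from $\tau$ by at most $\eta=\max_{|z|\le\rho}|Lg(z)-\tau|$. With $m$ and $W$ as in Lemma~\ref{lem:decay}, we have $|u|\le me^{kh}$ up to time $h$, and
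\[
|u'(t)+ku(t-\tau)|=k\Bigl|\int_{\sigma(t)}^{t-\tau}u'\Bigr|\le k^2\eta We^{-\omega(t-2h)}\qquad(t\ge h).
\]
Variation of constants from time $h$ gives $W\le c(m+\eta W)$, where $c\ge1$ depends only on $k$, $\tau$ and $\omega$. Decrease $\rho$ until $c\eta\le\frac12$ and $k\rho L\max_{[-\rho,\rho]}|g'|\le\frac12$. Then $W\le2cm$ replaces Lemma~\ref{lem:decay}, and \eqref{noshock} again persists if $8$ is replaced by $2c$ in \eqref{small}. The rest of the proof is unchanged.
\end{remark}

\section{Numerical example}\label{sec:example}

The simulations in \cite{TAX} use the speed $\Ft(z)=z^2+3$, with $L=50$, $k=0.05$ and $\psi_\infty=0.4$. This gain lies outside the interval given by the Lyapunov functional of that paper, which ends below $0.022$.

Since $2\sqrt3\,|z|\le z^2+3$, condition \eqref{H} holds with $E=\RR$, $r=3$ and $\rho=\sqrt3/2$. Thus $k^*=0.06$, and Theorem~\ref{thm} covers $k=0.05$ for all set-points and all disturbances. By \eqref{small}, the region of attraction contains all compatible data with
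\[
\|\psi_0-\psi_\infty\|_\infty\le\sqrt3/16,\qquad \|\psi_0'\|_\infty\le\sqrt3/200.
\]
The rate $\omega=0.003$ satisfies \eqref{omega}.

\section{Conclusions}\label{sec:concl}

Well-posedness, exponential stability in $H^2$ and output regulation have all been derived from one scalar delay equation for the control. The argument rests on two features of the problem: the state is constant along straight characteristics, and the integrator gains one derivative. Coupled systems generally lack the first feature, and a proportional term in the controller removes the second, so the proof does not carry over directly to those cases.

\appendix[Proof of Proposition~\ref{prop}]

Fix $\psi_\infty\in E$ and use the variables of \eqref{sys}.

Suppose first that the gain $k=\pi/(2Lg(0))$ is less than $k^*$. The data $\phi_0=\varepsilon\cos(\pi x/(2L))$, $\xi_0=-\varepsilon/k$ are compatible. For small $\varepsilon>0$, assertion 3) and the equation give $|\phi|+|\phi_x|+|\phi_t|\le C\varepsilon e^{-\omega t}$. By the Arzel\`a--Ascoli theorem, $\phi/\varepsilon$ converges locally uniformly along a sequence $\varepsilon\to0$. The limit $v$ is Lipschitz, satisfies $|v|\le Ce^{-\omega t}$, and solves
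\[
v_x+g(0)v_t=0,\qquad v(0,t)=1-k\int_0^tv(L,s)\,ds,\qquad v(x,0)=\cos\frac{\pi x}{2L}.
\]
By the method of steps, the only solution of this problem is $\cos(k(t-g(0)x))$, which does not decay. This contradiction shows that $\Ft(\psi_\infty)\ge2Lk^*/\pi$.

Now take any $k\in(0,k^*)$, and fix $\chi\in C_c^\infty(0,L)$ equal to $1$ near $L/2$. There is $\beta>0$, independent of $\psi_\infty$, such that the compatible data
\[
\phi_0(x)=\chi(x)\bigl(z\pm\beta(x-L/2)\bigr),\qquad \xi_0=0
\]
have norm less than $\delta$ whenever $|z|\le\beta$. The corresponding solutions are global. By \eqref{char}, the value $\phi_0(x)$ reaches the outlet at time $p(x)=(L-x)g(\phi_0(x))$. If $p(x_1)=p(x_2)$, then $\phi_0(x_1)=\phi_0(x_2)$, and hence $x_1=x_2$. So the continuous function $p$ is injective, and it is decreasing because $p(0)>0=p(L)$. The inequality $p'(L/2)\le0$, for both signs, reads $L\beta|g'(z)|\le2g(z)$.

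With $\rho=\min(\beta,L\beta/4)$, it follows that $2\rho|\Ft'|\le\Ft$ on $[\psi_\infty-\rho,\psi_\infty+\rho]$. Integrating, we get $\Ft\ge e^{-1/2}\Ft(\psi_\infty)$ on that interval. Thus \eqref{H} holds with $r=2e^{-1/2}Lk^*/\pi$. \hfill$\Box$

\begin{thebibliography}{10}

\bibitem{BC}
G.~Bastin and J.-M. Coron, \emph{Stability and Boundary Stabilization of 1-D Hyperbolic Systems}. Birkh\"auser, 2016.

\bibitem{TAX}
N.-T. Trinh, V.~Andrieu, and C.-Z. Xu, ``Design of integral controllers for nonlinear systems governed by scalar hyperbolic partial differential equations,'' \emph{IEEE Trans. Automat. Control}, vol.~62, 2017. arXiv:1711.08671.

\bibitem{CBN}
J.-M. Coron, G.~Bastin, and B.~d'Andr\'ea-Novel, ``Dissipative boundary conditions for one-dimensional nonlinear hyperbolic systems,'' \emph{SIAM J. Control Optim.}, vol.~47, 2008.

\bibitem{TADX}
A.~Terrand-Jeanne, V.~Andrieu, V.~Dos Santos Martins, and C.-Z. Xu, ``Adding integral action for open-loop exponentially stable semigroups and application to boundary control of PDE systems,'' \emph{IEEE Trans. Automat. Control}, vol.~65, 2020. arXiv:1901.02208.

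\bibitem{CH}
J.-M. Coron and A.~Hayat, ``PI controllers for 1-D nonlinear transport equation,'' \emph{IEEE Trans. Automat. Control}, vol.~64, 2019. hal-01766261.

\bibitem{KK}
I.~Karafyllis and M.~Krstic, ``On the relation of delay equations to first-order hyperbolic partial differential equations,'' \emph{ESAIM Control Optim. Calc. Var.}, vol.~20, pp.~894--923, 2014.

\bibitem{CN}
J.-M. Coron and H.-M. Nguyen, ``Dissipative boundary conditions for nonlinear 1-D hyperbolic systems: sharp conditions through an approach via time-delay systems,'' \emph{SIAM J. Math. Anal.}, vol.~47, 2015. arXiv:1403.1747.

\bibitem{BK}
N.~Bekiaris-Liberis and M.~Krstic, ``Compensation of actuator dynamics governed by quasilinear hyperbolic PDEs,'' \emph{Automatica}, vol.~92, 2018. arXiv:1710.07596.

\bibitem{Halanay}
A.~Halanay, \emph{Differential Equations: Stability, Oscillations, Time Lags}. Academic Press, 1966.

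\bibitem{HVL}
J.~K. Hale and S.~M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations}. Springer, 1993.

\end{thebibliography}

\end{document}
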